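\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Chevalley--Shephard--Todd Theorem\\ for Non-linear Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group of automorphisms of a polynomial ring $A$ over an algebraically closed field $k$ of characteristic $p\ge 0$. No grading is assumed to be preserved. If $|G|$ is invertible in $k$, we prove that $A^G$ is regular if and only if $G$ is generated by elements that fix a hypersurface pointwise. In that case $G$ has a fixed point, and $A$ is obtained from a \emph{linear} reflection representation by extending the invariants. In general, regularity of $A^G$ forces $G/O_p(G)$ to have a faithful linear representation whose pseudo-reflections generate a subgroup of $p$-power index.

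Fleischmann and Woodcock showed that every $p$-group acts faithfully on a polynomial ring with polynomial invariants, and asked whether every finite group does. The answer is negative in every characteristic. We show that the condition above characterizes the groups that do, among all finite groups if $p=0$, among all $p$-solvable groups if $p\ge5$, and among all groups without unitary, symplectic or orthogonal composition factors of characteristic $p$ if $p\ge7$.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$ and let $V$ be a faithful representation of a finite group $G$. If $|G|\in k^*$, the theorem of Chevalley, Shephard and Todd says that $k[V]^G$ is a polynomial ring precisely when $G$ is generated by pseudo-reflections. Serre showed that this condition remains necessary when $p$ divides $|G|$; see \cite{Che,ST,Se1} and \cite[Ch.~V, \S5]{Bou}.

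Fleischmann and Woodcock \cite{FW1} found that matters change when the action is allowed to be non-linear. For $p>0$, every finite $p$-group acts faithfully on a polynomial ring whose invariants again form a polynomial ring. Let us say that an abstract finite group $G$ has \emph{property} (P) over $k$ if it has such an action. In \cite{FW2} the same authors established (P) for abelian groups and for direct products of a $p$-group with a non-modular reflection group. They asked there whether every finite group has property (P).

The aim of this paper is to find out how much of the classical theory survives for arbitrary polynomial automorphisms. At a fixed point one can apply Serre's local version of the theory \cite{Se1}. The difficulty is that a fixed point is not given. Even over $\mathbb C$, its existence for general finite groups is the fixed point problem discussed in \cite{Kr}, and the $p$-groups of \cite{FW1} act freely. Nor can one reduce to the linear case by a change of coordinates (Remark \ref{nonlin}). We work instead with the hypersurfaces fixed by elements of $G$. A comparison of degrees shows that their equations carry a linear reflection representation.

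Let $A=k[x_1,\dots,x_n]$. We call a non-trivial automorphism of $A$ of finite order a \emph{reflection} if it fixes a hypersurface of $\mathbb A^n$ pointwise. The word \emph{pseudo-reflection} is reserved for linear maps $s$ with $s-1$ of rank one. Our first result is the non-modular theorem.

\begin{thm}\label{tame}
Let $G\le{\rm Aut}_k(A)$ be finite with $|G|\in k^*$. The following are equivalent:
\begin{enumerate}
\item $G$ is generated by reflections;
\item $A^G$ is regular;
\item $A$ is a free $A^G$-module;
\item there is a finite-dimensional $G$-stable subspace $W\le A$, on which $G$ acts faithfully as a group generated by pseudo-reflections, such that $U:=k[W]$ is the symmetric algebra of $W$ and multiplication gives an isomorphism
$$A^G\otimes_{U^G}U\ \cong\ A.$$
\end{enumerate}
If these conditions hold, then $G$ fixes a point of $\mathbb A^n$.
\end{thm}

Statement (iv) is a counterpart, for reflection groups, of the structure theorem for modular Galois extensions in \cite{FW1}. The theorem implies that the group of a finite polynomial Galois covering $\mathbb C^n\to\mathbb C^n$ is a complex reflection group, and that some fibre is a single point. For $n=2$ this follows from the linearizability of finite groups of automorphisms of the plane; see \cite{BP}.

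Let $O_p(G)$ be the largest normal $p$-subgroup of $G$. If $p=0$, a $p$-group means the trivial group. We say that $G$ has \emph{property} (R) over $k$ if $G/O_p(G)$ has a faithful linear representation over $k$ in which the pseudo-reflections generate a subgroup of $p$-power index. The non-linear form of Serre's theorem is as follows.

\begin{thm}\label{wild}
Let $G\le{\rm Aut}_k(A)$ be any finite group such that $A^G$ is regular. Then $G$ has property {\rm(R)}. More precisely, the reflections in $G$ generate a subgroup of $p$-power index, and there is a semisimple $kG$-module with kernel $O_p(G)$ on which each of them acts as a pseudo-reflection or as the identity.
\end{thm}

Thus $p$-groups can be added below and above a linear reflection group, and no other groups can be added. In the opposite direction we prove:

\begin{thm}\label{class}
Property {\rm(P)} implies property {\rm(R)}. The two are equivalent in each of the following cases:
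\begin{itemize}
\item[(a)] $p=0$, or $p$ does not divide the order of $G/O_p(G)$;
\item[(b)] $p\ge5$ and $G$ is $p$-solvable;
\item[(c)] $p\ge7$ and no composition factor of $G$ is a unitary, symplectic or orthogonal group of characteristic $p$, where ${\rm PSL}_2(q)\cong\Omega_3(q)$ counts as orthogonal.
\end{itemize}
\end{thm}

In particular the question of \cite{FW2} has a negative answer in every characteristic (Corollary \ref{neg}). To our knowledge these three theorems are new, also for $k=\mathbb C$. Parts (b) and (c) use the classification of Kemper and Malle \cite{KM}. The proofs of Theorems \ref{tame} and \ref{wild} use no classification.

Section 2 contains the degree argument and a few standard facts. Theorem \ref{tame} is proved in Section 3 and Theorem \ref{wild} in Section 4. In Section 5 we construct actions with polynomial invariants and deduce Theorem \ref{class}. Section 6 shows that ${\rm Sp}_4(q)$ has property (P), although the invariants of its natural representation are not polynomial. Section 7 lists what remains open.

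\section{Basic observations}

{\bf Notation}: Groups act on the left. In Sections 2 to 4, $G$ is a finite group of $k$-automorphisms of $A=k[x_1,\dots,x_n]$. Prime elements of $A$ are considered up to scalar factors. The inertia group of a prime $\pi$ is
$$I_\pi:=\{g\in G\mid ga-a\in\pi A\ \text{ for all }a\in A\}.$$
The reflections in $G$ are the non-trivial elements of these groups. Let $\Pi$ be the set of primes with $I_\pi\ne1$. It is finite and $G$-stable, and $I_{g\pi}=gI_\pi g^{-1}$. The reflections generate a normal subgroup $R$ of $G$.

With $\deg$ the total degree, put
$$\delta(a):=\max_{g\in G}\ \deg(ga),\qquad A_j:=\{a\in A\mid \delta(a)\le j\}.$$
The $A_j$ are finite-dimensional $G$-stable subspaces with union $A$, and $A_j=0$ for $j<0$. A product of subspaces of $A$ means the linear span of the products of their elements.

The operator $a\mapsto(sa-a)/\pi$ is familiar from Chevalley's proof \cite{Che}, where it lowers the degree of homogeneous elements. The next lemma is the substitute for homogeneity.

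\begin{lemma}\label{divide}
Let $s\in I_\pi$ and $a\in A_j$, and write $sa-a=\pi b$. Then:
\begin{enumerate}
\item $b\in A_{j-1}$;
\item $b\in k$ if $j\le\delta(\pi)$, and $b=0$ if $j<\delta(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $sa-a\in A_j$, we have $\deg(g\pi)+\deg(gb)\le j$ for all $g\in G$. As $\deg(g\pi)\ge1$, this gives (i). For (ii), choose $g$ with $\deg(g\pi)=\delta(\pi)$. Then $\deg(gb)\le j-\delta(\pi)$. So $gb$, and with it $b$, is constant in the first case and zero in the second.
\end{proof}

\begin{lemma}\label{kernel}
Let $\Pi'\subseteq\Pi$ be $G$-stable with linear span $W'$, and let $L$ be the group generated by the $I_\pi$ with $\pi\in\Pi'$. Then:
\begin{enumerate}
\item $(g-1)A_j\subseteq W'A_{j-1}$ for all $g\in L$ and all $j$;
\item the kernel of the action of $L$ on $W'$ is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds for the generators of $L$ by Lemma \ref{divide}(i). It passes to products because $gh-1=(g-1)h+(h-1)$ and $hA_j=A_j$.

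If $g\in L$ acts trivially on $W'$, then $g-1$ commutes with multiplication by elements of $W'$. Iterating (i), we obtain $(g-1)^mA_j\subseteq (W')^mA_{j-m}$, which is zero for $m>j$. So $g$ is unipotent on every $A_j$. For large $j$ the module $A_j$ is faithful, and (ii) follows.
\end{proof}

Let $e_1<e_2<\dots<e_r$ be the values of $\delta$ on $\Pi$. Set
$$\Pi_i:=\{\pi\in\Pi\mid\delta(\pi)=e_i\},\qquad W_i:=\sum_{\pi\in\Pi_i}k\pi,\qquad L_i:=\langle I_\pi\mid\pi\in\Pi_i\rangle.$$
Each $W_i$ is a $G$-submodule of $A_{e_i}$, each $L_i$ is normal in $G$, and $R=L_1\cdots L_r$. The two lemmas give at once:

\begin{cor}\label{levels}
For $1\le i\le r$ the following hold:
\begin{enumerate}
\item $(s-1)W_i\subseteq k\pi$ for $\pi\in\Pi_i$ and $s\in I_\pi$;
\item $L_i$ acts trivially on $W_h$ for $h<i$;
\item the kernel of $L_i$ on $W_i$ is a $p$-group.
\end{enumerate}
\end{cor}

The next two statements are standard; compare \cite{Se1,Se2}. We include the proofs.

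\begin{lemma}\label{cyclic}
An automorphism $g$ of $\mathbb A^n$ whose order $m$ is finite and invertible in $k$ has a fixed point.
\end{lemma}

\begin{proof}
Otherwise $1=\sum_ib_i(gx_i-x_i)$ with $b_i\in A$. The coefficients of the $b_i$ and the $gx_i$ lie in a finitely generated subring of $k$ containing $1/m$. Reducing modulo a maximal ideal, we may assume that $g$ is defined over a finite field, of characteristic prime to $m$. By \cite[Theorem 3.2]{DL}, the alternating trace of an automorphism of finite order prime to the characteristic on $H_c^*(\,\cdot\,,\mathbb Q_\ell)$ is the Euler characteristic of its fixed locus. For $\mathbb A^n$ this trace is $1$, so the fixed locus is not empty.
\end{proof}

\begin{prp}\label{index}
If $A^G$ is regular, then $G/R$ is a $p$-group.
\end{prp}

\begin{proof}
The inertia group of every prime of height one lies in $R$. Hence the finite morphism ${\rm Spec}\,A^R\to{\rm Spec}\,A^G$ is \'etale in codimension one \cite[V, 2.2]{SGA}. Its source is normal and its target is regular, so it is \'etale by purity of the branch locus \cite[X, 3.1]{SGA}. Therefore $G/R$ acts freely on the closed points of ${\rm Spec}\,A^R$. By Lemma \ref{cyclic}, every element of $G$ whose order is invertible in $k$ must then lie in $R$.
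\end{proof}

\section{The case of groups of invertible order}

In this section $|G|\in k^*$, so that every $p$-subgroup of $G$ is trivial. In the next three statements we also assume that $G=R$, and we put $W:=W_1+\dots+W_r$.

\begin{lemma}\label{roots}
Let $\pi\in\Pi$ and $1\ne s\in I_\pi$. Then $s\pi=\zeta\pi$ with $1\ne\zeta\in k^*$, and $(s-1)W=k\pi$. Moreover $G$ acts faithfully on $W$, and $W^G=0$.
\end{lemma}

\begin{proof}
The ideal $\pi A$ is $s$-stable, so $s\pi=\zeta\pi$ with $\zeta\in k^*$. If $\zeta=1$, Lemma \ref{divide}(i) gives $(s-1)^mA_j\subseteq\pi^mA_{j-m}$. Then $s$ is unipotent on every $A_j$, hence trivial. So $\zeta\ne1$.

Let $\pi\in\Pi_i$. By Corollary \ref{levels}, $(s-1)W_i=k\pi$ and $(s-1)W_h=0$ for $h<i$. Now let $h>i$. By parts (ii) and (iii) of that corollary, $L_i\cap L_h=1$, so these normal subgroups commute. Take $\pi'\in\Pi_h$ and $1\ne t\in I_{\pi'}$. As $s$ commutes with $t$, it preserves the line $(t-1)W_h=k\pi'$, say $s\pi'=\lambda\pi'$. Then $\pi$ divides $(\lambda-1)\pi'$. The primes $\pi$ and $\pi'$ are distinct, so $\lambda=1$. Thus $(s-1)W_h=0$ for all $h\neq i$, and $(s-1)W=k\pi$.

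Faithfulness is Lemma \ref{kernel}(ii) for $\Pi'=\Pi$. Finally $W$ is spanned by the lines $(s-1)W$. So it has no non-zero trivial quotient, and $W^G=0$ by Maschke's theorem.
\end{proof}

\begin{prp}\label{fixed}
The group $G$ fixes a point of $\mathbb A^n$. If $\mathfrak m$ is the ideal of such a point, then $W\subseteq\mathfrak m$ and the map $W\to\mathfrak m/\mathfrak m^2$ is injective.
\end{prp}

\begin{proof}
We first find $g\in G$ with no eigenvalue $1$ on $W$, by a classical argument of Steinberg and Solomon (cf.\ \cite{Sol}). For $1\ne s\in I_\pi$ write $sw=w+\lambda_s(w)\pi$ with $\lambda_s\in W^*$. Let $\iota_s$ be contraction with $\lambda_s$ on the exterior algebra of $W$, so that $s\omega-\omega=\pi\wedge\iota_s\omega$. If $\omega$ is invariant, applying $\iota_s$ gives $\lambda_s(\pi)\,\iota_s\omega=0$. Since $\lambda_s(\pi)=\zeta-1\ne0$, we get $\iota_s\omega=0$. The $\lambda_s$ span $W^*$, because their common kernel is $W^G=0$. Hence $(\Lambda^iW)^G=0$ for $i>0$, and in $k$ we have
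$$\frac1{|G|}\sum_{g\in G}\det(1-g\mid W)=\sum_i(-1)^i\dim(\Lambda^iW)^G=1.$$
So there is $g\in G$ with $(g-1)W=W$.

By Lemma \ref{cyclic}, $g$ fixes a point $x$. All functions in $(g-1)W=W$ vanish at $x$. Therefore $x$ lies on each hypersurface $\pi=0$ with $\pi\in\Pi$. It is fixed by all reflections, hence by $G$.

For any fixed point with ideal $\mathfrak m$, the equality $(g-1)W=W$ gives $W\subseteq\mathfrak m$. Suppose that the submodule $W\cap\mathfrak m^2$ is non-zero. As $W^G=0$, some $1\ne s\in I_\pi$ acts non-trivially on it, and so $\pi\in\mathfrak m^2$. Then $s$ acts trivially on $\mathfrak m/\mathfrak m^2$, hence on every $\mathfrak m^i/\mathfrak m^{i+1}$. By Maschke's theorem it acts trivially on every $A/\mathfrak m^i$, so $s=1$, a contradiction.
\end{proof}

\begin{prp}\label{structure}
The subalgebra $U:=k[W]$ of $A$ is the symmetric algebra of $W$, and the multiplication map $\mu:A^G\otimes_{U^G}U\to A$ is an isomorphism.
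\end{prp}

\begin{proof}
By Proposition \ref{fixed}, a basis of $W$ is part of a regular system of parameters at a point. It is therefore algebraically independent.

For $a\in A_j$, Lemma \ref{kernel}(i) gives
$$a-\frac1{|G|}\sum_{g\in G}ga\ \in\ WA_{j-1}.$$
Hence $A_j\subseteq A^G+WA_{j-1}$, and $\mu$ is surjective by induction on $j$. By Lemma \ref{roots} and the linear Chevalley--Shephard--Todd theorem, $U$ is free of rank $|G|$ over $U^G$. So the source of $\mu$ is a free $A^G$-module of rank $|G|$. Its target also has rank $|G|$. The kernel is torsion-free of rank zero, hence zero.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tame}}: Lemma \ref{roots} and Proposition \ref{structure} show that (i) implies (iv). Condition (iv) implies (iii) because $U$ is free over $U^G$. Condition (iii) implies (ii) because regularity descends along faithfully flat maps. Condition (ii) implies (i) by Proposition \ref{index}. The fixed point is provided by Proposition \ref{fixed}. \hfill$\Box$

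\begin{rem}\label{nonlin}
The action need not be linearizable, as a construction of Asanuma \cite{As} shows. For $p>0$ there is a $k$-algebra $B$ which is not a polynomial ring although $A=B[t]$ is one \cite{Gu}. Multiplying $t$ by a root of unity $\ne1$ defines a reflection of $A$ with polynomial invariants. Its fixed locus ${\rm Spec}\,B$ is not an affine space.
\end{rem}

\section{General finite groups}

We now allow $p$ to divide $|G|$. A reflection may then fix several hypersurfaces, and the groups $L_i$ need not commute. Both problems disappear modulo $N:=O_p(R)$. We write a bar for images in $R/N$.

\begin{lemma}\label{product}
$\bar R$ is the direct product of $\bar L_1,\dots,\bar L_r$.
\end{lemma}

\begin{proof}
The group $D:=L_i\cap(L_{i+1}\cdots L_rN)$ is normal in $R$. By Corollary \ref{levels}(ii), its image in ${\rm GL}(W_i)$ is contained in the image of $N$, so this image is a $p$-group. By Corollary \ref{levels}(iii) the kernel of $D$ on $W_i$ is a $p$-group as well. Hence $D\le N$. This means that $\bar L_i\cap\bar L_{i+1}\cdots\bar L_r=1$ for all $i$. The $\bar L_i$ are normal and generate $\bar R$, so the product is direct.
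\end{proof}

\begin{prp}\label{Rmodule}
There is a semisimple $kR$-module $V$ with the following properties:
\begin{enumerate}
\item its kernel is $N$;
\item $s-1$ has rank at most one on $V$ for every reflection $s\in G$;
\item its simple summands are pairwise non-isomorphic;
\item its isomorphism class is stable under conjugation by $G$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $V_i$ be the direct sum of the non-trivial composition factors of the $kL_i$-module $W_i$, counted with multiplicity. The kernel of $L_i$ on $V_i$ acts unipotently on $W_i$, so it is a normal $p$-subgroup by Corollary \ref{levels}(iii). Conversely $O_p(L_i)$ acts trivially on every simple module. So the kernel is $O_p(L_i)=L_i\cap N$, and $V_i$ is a faithful $\bar L_i$-module.

Let $s\in I_\pi$ with $\pi\in\Pi_i$. By Corollary \ref{levels}(i), $s-1$ has rank at most one on $W_i$, and therefore on $V_i$. These elements $s$ generate $L_i$, so each simple summand of $V_i$ is moved by one of them. Hence no summand occurs twice.

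By Lemma \ref{product} we can regard $V_i$ as an $R$-module on which $L_h$ acts trivially for $h\ne i$. Then $V:=\bigoplus_iV_i$ satisfies (i), (ii) and (iii). It satisfies (iv) because each $W_i$ is a $G$-module and each $L_i$ is normal in $G$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{wild}}: By Proposition \ref{index}, $G/R$ is a $p$-group. If $p=0$, then $G=R$ and Proposition \ref{Rmodule} is the assertion.

For $p>0$ we use a theorem of Green \cite[Theorem 8.11]{Nav}. It says that if $G/R$ is a $p$-group and $M$ is a simple $kR$-module, then there is a simple $kG$-module whose restriction to $R$ is the direct sum of the distinct $G$-conjugates of $M$, each taken once. By properties (iii) and (iv), the module $V$ of Proposition \ref{Rmodule} is therefore the restriction of a semisimple $kG$-module.

The kernel of this $kG$-module meets $R$ in $N$, so it is a $p$-group. It contains $O_p(G)$ by semisimplicity, hence it equals $O_p(G)$. By property (ii), the image of $R$ is generated by pseudo-reflections. This image has $p$-power index in the image of $G$. \hfill$\Box$

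\begin{cor}\label{neg}
If $p\ne2$, the quaternion group of order $8$ has no faithful action on a polynomial ring with regular invariants. If $p\ne3$, the same is true of the non-abelian group of order $27$ and exponent $3$.
\end{cor}

\begin{proof}
The order of the group is invertible in $k$, so its pseudo-reflections have determinant $\ne1$. Every irreducible representation of dimension $>1$ of either group has trivial determinant. Hence, in any representation, a pseudo-reflection acts trivially on all constituents of dimension $>1$. So a representation whose image is generated by pseudo-reflections has abelian image. Now apply Theorem \ref{wild}.
\end{proof}

\section{Polynomial rings of invariants and the classification}

In this section $G$ is an abstract finite group. We show that $p$-groups can indeed be added below and above a linear group with polynomial invariants. The first lemma adapts to polynomial rings an argument that goes back, for fields of invariants, to Gasch\"utz \cite{Ga}.

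\begin{lemma}\label{below}
Let $N$ be a normal $p$-subgroup of $G$. If $G/N$ has property {\rm(P)}, then so does $G$.
\end{lemma}

\begin{proof}
We may assume that $p>0$ and, by induction along a chief series, that $N$ is elementary abelian. Let $Q:=G/N$ act faithfully on a polynomial ring $B$ with $B^Q$ polynomial, and let $K$ be the field of fractions of $B$. By the normal basis theorem, $K$ is a free $\mathbb F_pQ$-module of infinite rank. Hence $H^1(Q,K)=H^2(Q,K)=0$, and there is an embedding of $\mathbb F_pQ$-modules $\iota:N\to K$. By the inflation--restriction sequence, $\iota$ extends to a cocycle $g\mapsto c_g$ from $G$ to $K$. So $gy:=y+c_g$ defines a faithful action of $G$ on $K[y]$.

The polynomial $\varphi(T):=\prod_{\nu\in N}(T+\iota(\nu))$ is additive and has coefficients in $K^Q$. Thus $g\mapsto\varphi(c_g)$ is a cocycle that vanishes on $N$, and there is $b\in K$ with $\varphi(c_g)=gb-b$ for all $g$. It follows that $\varphi(y)-b$ is $G$-invariant.

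Choose $0\ne d\in B^Q$ such that $db$ and all $dc_g$ lie in $B$. Put $y':=dy$ and
$$z:=d^{|N|}\big(\varphi(y)-b\big)=\prod_{\nu\in N}\big(y'+d\iota(\nu)\big)-d^{|N|}b.$$
Then $G$ acts faithfully on the polynomial ring $B[y']$, and $z\in B[y']$ is an invariant which is monic of degree $|N|$ in $y'$. The ring $B[y']^N$ is integral over the normal ring $B[z]$ and has the same field of fractions, so the two are equal. Therefore $B[y']^G=B^Q[z]$, which is a polynomial ring.
\end{proof}

\begin{thm}\label{construct}
Let $V$ be a finite-dimensional $kG$-module whose kernel is a $p$-group. Suppose that $k[V]^H$ is a polynomial ring for some normal subgroup $H$ of $p$-power index in $G$. Then $G$ has property {\rm(P)}.
\end{thm}

\begin{proof}
We may assume that $p>0$. By Lemma \ref{below} we may also assume that $V$ is faithful. Put $P:=G/H$. By \cite[Theorem 1.1]{FW1}, $P$ acts on a polynomial ring $U_P$ such that $U_P^P$ is polynomial and some $u\in U_P$ satisfies $\sum_{g\in P}gu=1$. The group $G$ acts faithfully on the polynomial ring $k[V]\otimes U_P$, with ring of invariants $(C\otimes U_P)^P$, where $C:=k[V]^H$.

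The $p$-group $P$ acts unipotently on each homogeneous component of $C_+/C_+^2$. So $C$ has algebraically independent homogeneous generators $f_1,\dots,f_m$ with $gf_i-f_i\in k[f_1,\dots,f_{i-1}]$ for all $g\in P$. The invariants
$$f_i':=\sum_{g\in P}g(uf_i)=f_i+\sum_{g\in P}(gu)(gf_i-f_i)$$
lie in $f_i+U_P[f_1,\dots,f_{i-1}]$. Hence $C\otimes U_P=U_P[f_1',\dots,f_m']$, and its ring of invariants is the polynomial ring $U_P^P[f_1',\dots,f_m']$.
\end{proof}

We need the following part of the classification of Kemper and Malle.

\begin{thm}[\cite{KM}]\label{km}
Let $p\ge5$ and let $H\le{\rm GL}(V)$ be a finite irreducible group generated by pseudo-reflections. Then $k[V]^H$ is a polynomial ring, except possibly in the following cases:
\begin{enumerate}
\item $H$ has a composition factor which is a unitary, symplectic or orthogonal group of characteristic $p$;
\item $H$ is the symmetric group $S_m$, where $p$ divides $m$ and $\dim V=m-2$;
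\item $p=5$ and $H$ is the Weyl group of type $E_8$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof of Theorem \ref{class}}: Property (P) implies property (R) by Theorem \ref{wild}. Assume (R). By Lemma \ref{below} we may assume that $O_p(G)=1$. Let $V$ be a representation as in (R). Its semisimplification is still faithful, and pseudo-reflections remain pseudo-reflections on it. So we may take $V$ to be semisimple.

Let $H$ be the subgroup generated by all pseudo-reflections. It is normal and of $p$-power index. By Clifford's theorem $V=V_0\oplus V_1\oplus\dots\oplus V_t$, where $H$ is trivial on $V_0$ and the other $V_i$ are non-trivial simple $H$-modules. Each pseudo-reflection moves exactly one of the $V_i$. Hence $H=H_1\times\dots\times H_t$, where $H_i$ is an irreducible reflection group on $V_i$ and is trivial on the other summands. Consequently
$$k[V]^H=k[V_0]\otimes k[V_1]^{H_1}\otimes\dots\otimes k[V_t]^{H_t}.$$
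In case (a) all factors are polynomial rings by the linear Chevalley--Shephard--Todd theorem. In case (b) the same holds by Theorem \ref{km}, since none of its exceptions is $p$-solvable. In both cases Theorem \ref{construct} applies.

In case (c) the only possible exceptions are factors $H_i\cong S_m$ with $m\ge7$. The group $G$ permutes the pairs $(H_i,V_i)$. For an exceptional index $i$, let $G_i$ be the normalizer of $H_i$. Conjugation gives a homomorphism $G_i\to{\rm Aut}(H_i)\cong S_m$, which makes the permutation module $k^m$ a $G_i$-module. Replace the sum of the $V_j$, for $j$ in the $G$-orbit of $i$, by the module induced from $k^m$ to $G$. Do this for every exceptional orbit.

On restriction to $H$, the effect is to replace each exceptional $V_j$ by the permutation module of $H_j$. So the new module has polynomial $H$-invariants. It is faithful for $H$, hence its kernel in $G$ is a $p$-group. Theorem \ref{construct} completes the proof. \hfill$\Box$

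\section{Example of the symplectic group ${\rm Sp}_4(q)$}

Let $p>0$, let $q$ be a power of $p$, and let $G={\rm Sp}_4(q)$ act on $V=k^4$, preserving a symplectic form $\omega$ defined over $\mathbb F_q$. This group is generated by transvections, but $k[V]^G$ is not a polynomial ring \cite{KM}. One additional variable removes the defect.

\begin{prp}
The action of $G$ on $k[V]$ extends to an action on $k[V][t]$ whose ring of invariants is a polynomial ring.
\end{prp}

\begin{proof}
We use the standard invariants; see \cite[Ch.~8]{Ben}. Let $F$ raise all coordinates to the $q$-th power. Put $\xi_i(v):=\omega(v,F^iv)$, an invariant of degree $q^i+1$. The Dickson invariants $c_i$, of degree $q^4-q^i$, are defined by
$$\prod_\ell\big(T-\ell(v)\big)=T^{q^4}-c_3T^{q^3}+c_2T^{q^2}-c_1T^q+c_0T,$$
where $\ell$ runs through the $\mathbb F_q$-rational linear forms. So $F^4v-c_3F^3v+c_2F^2v-c_1Fv+c_0v=0$. Pairing with $Fv$ gives
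\begin{equation}\label{rel}
\xi_3^q-c_3\xi_2^q+c_2\xi_1^q=c_0\xi_1.
\end{equation}
Up to a scalar, $c_0$ is the $(q-1)$-st power of $\det(v,Fv,F^2v,F^3v)$. This determinant is a scalar multiple of the Pfaffian $\xi_1^{q^2+1}-\xi_2^{q+1}+\xi_1^q\xi_3$. Hence $c_0\xi_1=u\xi_1^q+w\xi_2^q$, with homogeneous invariants $u$ and $w$ divisible by $\xi_1$.

If $\xi_1(v)=\xi_2(v)=0$, then $v,Fv,F^2v$ span an isotropic subspace. They are therefore linearly dependent, and their span is $F$-stable. It follows that the zero set of $(\xi_1,\xi_2)$ is the union of the $(q+1)(q^2+1)$ rational Lagrangian planes. This number equals $\deg\xi_1\cdot\deg\xi_2$, so the complete intersection ideal $(\xi_1,\xi_2)$ is radical. As $\xi_3$ vanishes on these planes, $\xi_3=a\xi_1+b\xi_2$ with $a,b\in k[V]$ homogeneous of degrees $q^3-q$ and $q^3-q^2$.

Since $\xi_1$ and $\xi_2$ are coprime, there is a cocycle $g\mapsto\gamma_g\in k[V]$ with $ga-a=\gamma_g\xi_2$ and $gb-b=-\gamma_g\xi_1$. It is homogeneous of degree $e:=q^3-q^2-q-1>0$. Give $t$ the degree $e$ and put $gt:=t-\gamma_g$. Then $\alpha:=a+t\xi_2$ and $\beta:=b-t\xi_1$ are invariant, and $\xi_3=\alpha\xi_1+\beta\xi_2$. Substituting in (\ref{rel}) yields
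$$\xi_1^q(\alpha^q+c_2-u)=\xi_2^q(c_3+w-\beta^q).$$
So there is a homogeneous invariant $\eta$ of degree $qe$ with
$$\alpha^q+c_2-u=\eta\xi_2^q,\qquad c_3+w-\beta^q=\eta\xi_1^q.$$
The second equation shows that $\eta-t^q\in k[V]$.

Suppose that $\xi_1,\xi_2,\alpha,\beta,\eta$ vanish at $(v,t)$. Then $c_2=c_3=0$ by these two equations. Also $c_0=c_1=0$, because at least $q^2$ rational linear forms vanish on the Lagrangian plane containing $v$. Hence $v=0$, and then $t=0$. So the five invariants form a homogeneous system of parameters. Over the polynomial ring that they generate, $k[V][t]$ is free of rank
$$\frac{(q+1)(q^2+1)(q^3-q)(q^3-q^2)\,qe}{e}=q^4(q^2-1)(q^4-1)=|G|.$$
This polynomial ring is normal and has the same field of fractions as $k[V][t]^G$. The two rings are therefore equal.
\end{proof}

\section{Concluding remarks}

Theorem \ref{wild} is very restrictive for simple groups. A non-abelian simple group with property (P) must be generated by transvections in some irreducible representation over $k$. The classification of such groups, recalled in \cite{KM}, leaves only linear, unitary and symplectic groups of characteristic $p$. So no sporadic group, and no alternating group of degree at least $9$, has property (P) in any characteristic.

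Two questions are left open.

\begin{itemize}
\item We have not decided whether (R) implies (P) outside the cases of Theorem \ref{class}. The methods of Section 5 fail exactly when the invariants of the reflection subgroup are not polynomial. Section 6 shows that (P) may hold nevertheless. The groups ${\rm Sp}_{2m}(q)$ with $m\ge3$ are a natural test case.
\item In Theorem \ref{tame} we obtain regularity of $A^G$ for every action generated by reflections. We do not know whether $A^G$ must be a polynomial ring. This does not affect Theorem \ref{class}: in the cases listed there, a group with a faithful action having regular invariants also has one with polynomial invariants.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{As} T. Asanuma, Non-linearizable algebraic group actions on $\mathbb A^n$, \emph{J. Algebra} 166 (1994), 72--79.

\bibitem{Ben} D. J. Benson, \emph{Polynomial invariants of finite groups}, LMS Lecture Note Series 190, Cambridge University Press, 1993.

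\bibitem{BP} C. Bisi and F. Polizzi, On proper polynomial maps of $\mathbb C^2$, \emph{J. Geom. Anal.} 20 (2010), 72--89.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem{Che} C. Chevalley, Invariants of finite groups generated by reflections, \emph{Amer. J. Math.} 77 (1955), 778--782.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{FW1} P. Fleischmann and C. Woodcock, Non-linear group actions with polynomial invariant rings and a structure theorem for modular Galois extensions, arXiv:1011.5149.

\bibitem{FW2} P. Fleischmann and C. Woodcock, Modular group actions on algebras and $p$-local Galois extensions for finite groups, arXiv:1507.00227.

\bibitem{Ga} W. Gasch\"utz, Fixk\"orper von $p$-Automorphismengruppen rein-transzendenter K\"orpererweiterungen von $p$-Charakteristik, \emph{Math. Z.} 71 (1959), 466--468.

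\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem{Gu} N. Gupta, On the cancellation problem for the affine space $\mathbb A^3$ in characteristic $p$, \emph{Invent. Math.} 195 (2014), 279--288.

\bibitem{KM} G. Kemper and G. Malle, The finite irreducible linear groups with polynomial ring of invariants, \emph{Transform. Groups} 2 (1997), 57--89.

\bibitem{Kr} H. Kraft, Challenging problems on affine $n$-space, S\'eminaire Bourbaki, Exp.\ 802, \emph{Ast\'erisque} 237 (1996), 295--317.

\bibitem{Nav} G. Navarro, \emph{Characters and blocks of finite groups}, LMS Lecture Note Series 250, Cambridge University Press, 1998.

\bibitem{Se1} J.-P. Serre, Groupes finis d'automorphismes d'anneaux locaux r\'eguliers, Colloque d'Alg\`ebre (Paris, 1967), Exp.\ 8, 1968.

\bibitem{Se2} J.-P. Serre, How to use finite fields for problems concerning infinite fields, \emph{Contemp. Math.} 487 (2009), 183--193.

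\bibitem{ST} G. C. Shephard and J. A. Todd, Finite unitary reflection groups, \emph{Canad. J. Math.} 6 (1954), 274--304.

\bibitem{Sol} L. Solomon, Invariants of finite reflection groups, \emph{Nagoya Math. J.} 22 (1963), 57--64.

\end{thebibliography}
\end{document}
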